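\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\et}[1]{\tilde e_{#1}}
\newcommand{\ft}[1]{\tilde f_{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pfin}{\mathcal{P}_{<\infty}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\slhat}{\widehat{\mathfrak{sl}}_n}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\qed}{~\rule{1mm}{2.5mm}\medskip}

\title{Factorization of Inhomogeneous Paths\\ by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hatayama, Kirillov, Kuniba, Okado, Takagi and Yamada proved that, for a
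partition $\mu$ with several long steps, the finite energy limit of the
$U'_q(\slhat)$-crystal $B_{(\mu_1)}\ot\cdots\ot B_{(\mu_m)}$ factorizes into
sums of highest weight crystals, one for each step. We give a short proof. The
energy above the ground state is a sum of non-negative integers attached to
words. By the pigeonhole principle these integers all vanish at some site of
each long step, and the path can be cut there. The argument works at finite
size and gives an explicit bound for the stabilization.
\end{abstract}

\noindent
{\em Contents}. {\em 0 Introduction}.
{\em 1 Crystals}. 1.1 Preliminaries. 1.2 The energy function.
1.3 Evaluation by descents.
{\em 2 Tensor product of crystals}. 2.1 Decomposition for one step. 2.2 Limit.
2.3 Proof. 2.4 Affine weight.
{\em 3 Discussion}.

\setcounter{section}{-1}
\section{Introduction}

The Kostka--Foulkes polynomials $K_{\la\mu}(q)$, which expand Schur functions
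in the Hall--Littlewood basis, approach branching functions of $\slhat$ as the
partitions grow. For rectangular $\mu$ this was conjectured by Kirillov
\cite{Ki} and proved by Nakayashiki and Yamada \cite{NY}. They expressed
$K_{\la\mu}(q)$ through an energy $E$ on the set of paths
\[
B_\mu=B_{(\mu_1)}\ot\cdots\ot B_{(\mu_m)},
\]
where $B_{(k)}$ is the crystal of the $k$-th symmetric tensor representation.

Hatayama, Kirillov, Kuniba, Okado, Takagi and Yamada \cite{HKKOTY} treated
partitions with $s$ steps. The $J$-th step is a rectangle $(l_J^{L_J})$ with a
fixed partition $\mu^J$ attached below it, and the gaps $L_J-L_{J+1}$ tend to
infinity with $L_J\equiv r_J$ mod $n$. Their main theorem
\cite[Theorem 2.4]{HKKOTY} puts the paths of finite energy in bijection with
\[
\bigotimes_{J=1}^s\bigl(B(l_J\La_{r_J})\ot B_{\mu^J}\bigr),
\]
and states that the energy is the sum of the energies of the $s$ pieces. Their
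proof decomposes a whole path into lines and bounds its energy from below by a
minimum over all ways of splitting it. It then reduces to rectangles, where
perfect crystals give the minimum, and to single columns, where the energy is
estimated in the limit.

Later work gave related results for more general crystals. Tensor products of
highest weight crystals were realized by paths with periodically alternating
factors in \cite{HKKOT,OSS}; the proof in \cite{OSS} uses coherent families and
crystals with core. Naoi \cite{Na} identified a finite tensor product of
perfect Kirillov--Reshetikhin crystals, graded by energy, with a union of
Demazure crystals.

The aim of this note is to prove the theorem of \cite{HKKOTY}, for all $l_J$,
$r_J$ and $\mu^J$, by counting. Each summand in the definition of $E$ counts
descents in some words, and a word of length $j$ in $n$ letters has at least
$\lfloor(j-1)/n\rfloor$ descents. When $n$ divides $j$, the only word that
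attains this bound is $12\cdots n12\cdots n$. If the energy exceeds that of the
ground state by at most $d$, the bound must be attained at one of any $d+1$
multiples of $n$. The path then visibly contains a piece of the ground state,
and we subtract it. This needs no global decomposition into lines, no
minimization over splittings and no reduction to special shapes.

Section 1 states the two published results that we use besides basic crystal
theory. They are the path realization of a single $B(\la)$ and the rule of
\cite{NY} for a product of two factors. Both are also inputs of \cite{HKKOTY},
and no result of that paper is assumed. In Section 2 we state the theorem and
prove it from two lemmas. Section 2.4, which the theorem does not need, adds the
Kashiwara operators and the affine weights. Section 3 records the resulting
bound for Kostka--Foulkes polynomials.

Several ingredients are borrowed. Our words are chains of the pairs of
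\cite{NY}, like the $E$-lines of \cite{HKKOTY} and the subwords that define the
charge \cite{LS}. The bijection is the one of \cite{HKKOTY}, and
Lemma~\ref{lem:add} is their Lemma 2.6, proved here directly. The simplification
comes from the termwise formula (\ref{eq:D}) and Lemma~\ref{lem:pigeon}, which
take the place of their Proposition 1.6 and Lemmas 2.5 and 2.7--2.9.

\section{Crystals}

\subsection{Preliminaries}

Fix $n\ge2$. Let $\La_i$, $\alpha_i$, $h_i$ ($i\in\Z/n\Z$) and $\delta$ be the
fundamental weights, simple roots, simple coroots and null root of $\slhat$.
Until Section~\ref{sec:affine}, weights are taken modulo $\delta$ and written in
$\bigoplus_i\Z\La_i$. For dominant $\la$, let $B(\la)$ be the highest weight
crystal and $u_\la$ its highest weight element. A tensor product of such
crystals is a direct sum of such crystals \cite{Kas}.

Tensor products follow the signature rule. For each factor $b$ write
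$\varepsilon_i(b)$ minus signs and then $\varphi_i(b)$ plus signs, and cancel
adjacent pairs $+-$ repeatedly. Then $\et i$ acts on the factor with the
rightmost remaining minus sign, and $\ft i$ on the factor with the leftmost
remaining plus sign.

The crystal $B_{(k)}$ consists of the multisets of $k$ letters from
$\{1,\dots,n\}$. An integer used as a letter is read modulo $n$. We write $k[a]$
for $k$ copies of the letter $a$, and $+$ for the union of multisets. The
operator $\ft i$ changes a letter $i$ into $i+1$. Thus $\varphi_i$ counts the
letters $i$, $\varepsilon_i$ counts the letters $i+1$, and each letter $a$ has
weight $\La_a-\La_{a-1}$.

\begin{theorem}[\cite{JMMO,KMN1,KMN2}]\label{th:path}
Let $l\ge1$, and let $\sigma$ be the linear map $\La_i\mapsto\La_{i+1}$.
\begin{itemize}
\item[(1)] If $\la$ is dominant of level $l$, then
$B(\la)\ot B_{(l)}\simeq B(\sigma\la)$.
\item[(2)] Iterating (1) identifies $B(l\La_r)$ with the set of sequences
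$\cdots\ot b_{-1}\ot b_0$ in $B_{(l)}$ such that $b_t=l[r+t]$ for $t\ll0$. The
weight and the Kashiwara operators are those of
$u_{l\La_0}\ot b_{1-L}\ot\cdots\ot b_0$ for large $L\equiv r$ mod $n$. The
element $u_{l\La_r}$ has $b_t=l[r+t]$ for all $t$.
\end{itemize}
\end{theorem}

For a partition $\mu$ with $\ell(\mu)=m$ parts, a {\em path of shape $\mu$} is
an element $p=b_1\ot\cdots\ot b_m$ of $B_\mu$. We put $\mu_j=0$ and
$b_j=\emptyset$ for $j>m$. Partitions are added part by part and paths factor by
factor, so paths of shapes $\nu$ and $\kappa$ add up to a path of shape
$\nu+\kappa$. The {\em ground state path} is
$\bar p=\mu_1[1]\ot\mu_2[2]\ot\cdots\ot\mu_m[m]$.

\subsection{The energy function}

Let $k\ge l$. There is a crystal isomorphism
$\iota:B_{(k)}\ot B_{(l)}\to B_{(l)}\ot B_{(k)}$. The energy function $H$ on
$B_{(k)}\ot B_{(l)}$ has minimum $0$ and satisfies
\begin{equation}\label{eq:H}
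H(\et iz)-H(z)=\delta_{i0}\bigl(\theta(z)+\theta(\iota z)-1\bigr)
\qquad(\et iz\ne0),
\end{equation}
where $\theta(z)$ is $1$ if $\et0$ acts on the left factor of $z$ and $0$
otherwise.

\begin{theorem}[{\cite[Section 3]{NY}}]\label{th:NY}
Let $x\ot y\in B_{(k)}\ot B_{(l)}$ with $k\ge l$. Treat the letters of $y$ one
at a time, in any order. A letter $a$ searches the values
\[
a-1,\ a-2,\ \dots,\ 1,\ n,\ n-1,\ \dots,\ a
\]
in turn, and is paired with the first letter of $x$ that it finds still free.
Then the left factor of $\iota(x\ot y)$ consists of the paired letters of $x$,
and $H(x\ot y)$ is the number of pairs in which the letter of $x$ is greater
than or equal to the letter of $y$.
\end{theorem}

The freedom of order is the familiar exchange argument for parking on a circle.
Search equal letters of $x$ in a fixed order, and consider two consecutively
treated letters of $y$. If they would stop at different letters, exchanging them
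changes nothing. Otherwise whichever comes second goes on to the next free
letter. In both orders the same two letters are taken, and the searches pass
from $1$ to $n$ equally often.

We shall use the first step of the search in the following form.
\begin{equation}\label{eq:first}
\text{A letter $i+1$ is paired with a letter $i$ whenever one is free.}
\end{equation}

For $p\in B_\mu$, put $b_j^{(j)}=b_j$, and for $i<j$ let $b_j^{(i)}$ be the left
factor of $\iota(b_i\ot b_j^{(i+1)})$. The {\em energy} of $p$ is
\[
E(p)=\sum_jE^{(j)}(p),\qquad E^{(j)}(p)=\sum_{i<j}H(b_i\ot b_j^{(i+1)}).
\]
We write $D(p)=E(p)-E(\bar p)$, with $\bar p$ of the same shape as $p$.

\subsection{Evaluation by descents}

Fix $j$. Theorem~\ref{th:NY} pairs the $\mu_j$ letters of $b_j$ with letters of
$b_{j-1}$. These form $b_j^{(j-1)}$ and are paired in turn with letters of
$b_{j-2}$, and so on. Following the pairs down to $b_1$ gives $\mu_j$ words
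\[
a_1a_2\cdots a_j\qquad(a_i\in b_i)
\]
which use no letter of $p$ twice. We call them the {\em $j$-lines} of $p$. Any
order of treatment may be used, and each $j$ is handled separately. A
{\em descent} of a word is an index $i$ with $a_i\ge a_{i+1}$. By
Theorem~\ref{th:NY}, $E^{(j)}(p)$ is the total number of descents in the
$j$-lines.

Every $j$-line of $\bar p$ is the word $g_j=12\cdots n12\cdots$ of length $j$,
which has $\lfloor(j-1)/n\rfloor$ descents. Define the {\em excess} of a word of
length $j$ as its number of descents minus $\lfloor(j-1)/n\rfloor$. Then
\begin{equation}\label{eq:D}
D(p)=\sum_j\ \sum_{\text{$j$-lines $w$ of $p$}}\operatorname{excess}(w).
\end{equation}

\begin{example}\label{ex}\rm
Let $n=3$ and $p=13\ot12\ot3\ot1\ot1$, where $13$ means $[1]+[3]$. The lines for
$j=1,\dots,5$ are
\[
1,\ 3;\qquad 12,\ 31;\qquad 123;\qquad 1231;\qquad 12311.
\]
The words $31$ and $12311$ have excess $1$ and the others have excess $0$. Hence
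$D(p)=2$.
\end{example}

\section{Tensor product of crystals}

\subsection{Decomposition for one step}\label{sec:one}

Let $\rho$ be a partition with $m$ parts and $\rho_1\le l$. For $\la$ dominant
of level $l$, let $\mathcal H(\la,\rho)$ be the set of
$b_1\ot\cdots\ot b_m\in B_\rho$ such that
\[
\varepsilon_i(b_j)\le\langle h_i,\la+\wt b_1+\cdots+\wt b_{j-1}\rangle
\qquad\text{for all }i,j.
\]
The next fact is well known (see \cite{KMN1} and \cite[Section 5]{KK}). We
include a derivation from Theorem~\ref{th:path}.

\begin{proposition}\label{prop:dec}
The crystal $B(\la)\ot B_\rho$ is isomorphic to
\[
\mathcal B(\la,\rho):=\bigoplus_{p\in\mathcal H(\la,\rho)}B(\la+\wt p),
\]
and its highest weight elements are the $u_\la\ot p$ with
$p\in\mathcal H(\la,\rho)$.
\end{proposition}

\Proof
By induction it is enough to take $\rho=(k)$. Write $\la=\la'+\la''$ with both
terms dominant and $\la''$ of level $k$. Since $B(\la)$ is a component of
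$B(\la')\ot B(\la'')$, the crystal $B(\la)\ot B_{(k)}$ is a union of components
of $B(\la')\ot B(\sigma\la'')$. It is therefore a direct sum of highest weight
crystals. The signature rule gives the highest weight elements.
\qed

For $0\le r<n$, let $\Q(l,r,\rho)$ be the set of sequences
\[
\pi=\cdots\ot\pi_{-1}\ot\pi_0\ot\pi_1\ot\cdots\ot\pi_m
\]
with $\pi_t\in B_{(l)}$ for $t\le0$, $\pi_t\in B_{(\rho_t)}$ for $t>0$, and
$\pi_t=l[r+t]$ for $t\ll0$. We put $\pi_t=\emptyset$ for $t>m$. By
Theorem~\ref{th:path} (2) this set is the crystal $B(l\La_r)\ot B_\rho$.

Let $L\ge1$ and $L\equiv r$ mod $n$. If $\pi_t=l[r+t]$ for all $t\le1-L$, we
write
\[
\pi|_L=\pi_{1-L}\ot\cdots\ot\pi_m .
\]
This is a path of shape $(l^L)\cup\rho=(l,\dots,l,\rho_1,\dots,\rho_m)$ with
first factor $l[1]$. Every such path is $\pi|_L$ for exactly one $\pi$.

Replacing $L$ by $L+n$ puts $12\cdots n$ in front of every line, which adds $n$
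letters and one descent. The only new lines are copies of $g_1,\dots,g_n$. By
(\ref{eq:D}), the number $D(\pi):=D(\pi|_L)$ is therefore independent of $L$.
Also $\wt\pi=l\La_0+\wt(\pi|_L)$.

\subsection{Limit}

For $J=1,\dots,s$, fix $l_J\ge1$, a residue $0\le r_J<n$ and a partition $\mu^J$
with $\mu^J_1\le l_J$. Put $M_J=l_1+\cdots+l_J$, $M_0=0$ and
$\Q_J=\Q(l_J,r_J,\mu^J)$. For positive integers $L_J\equiv r_J$ mod $n$, let
\[
\mu=\bigl((l_1^{L_1})\cup\mu^1\bigr)+\cdots+\bigl((l_s^{L_s})\cup\mu^s\bigr).
\]
We set $L_{s+1}=0$ and $\mu^{s+1}=\emptyset$.

The limit is described informally in \cite{HKKOTY}, and we make it precise as
follows. Let $(L_1,\dots,L_s)$ run through a sequence along which all the gaps
$L_J-L_{J+1}$ tend to infinity, and choose a path $p\in B_\mu$ for each term. We
say that $p$ {\em converges} to $\bb=(b_{J,t})_{1\le J\le s,\,t\in\Z}$ if, for
each $J$ and $t$, the $(L_J+t)$-th factor of $p$ is eventually $b_{J,t}$. Let
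\[
\Pfin((l_1,r_1,\mu^1),\dots,(l_s,r_s,\mu^s))
\]
be the set of limits of convergent sequences on which $E(p)-E(\bar p)$ is
bounded.

\begin{theorem}[{\cite[Theorem 2.4]{HKKOTY}}]\label{th:main}
The following statements hold.
\begin{itemize}
\item[(1)] There is a bijection
\[
\Pfin((l_1,r_1,\mu^1),\dots,(l_s,r_s,\mu^s))\simeq
\bigotimes_{J=1}^s\Pfin((l_J,r_J,\mu^J)).
\]
It matches $\bb$ with $\pi^1\ot\cdots\ot\pi^s$ when
\begin{equation}\label{eq:bij}
b_{J,t}=\pi^J_t+M_{J-1}[r_J+t]\qquad\text{for all }J,t.
\end{equation}
\item[(2)] If $p$ converges to $\bb$ with $E(p)-E(\bar p)$ bounded, then
eventually
\[
E(p)-E(\bar p)=\sum_{J=1}^sD(\pi^J),\qquad
M_s\La_0+\wt p=\sum_{J=1}^s\wt\pi^J .
\]
\item[(3)] $\Pfin((l_J,r_J,\mu^J))$ equals $\Q_J$, and so is the crystal
$\mathcal B(l_J\La_{r_J},\mu^J)$.
\end{itemize}
\end{theorem}

The case $s=1$ of (2) shows that $D(\pi^J)$ is the energy of the $J$-th piece
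above its own ground state. We deduce the theorem from a statement about finite
paths, which involves no notion of limit.

\begin{proposition}\label{prop:finite}
Let $d\ge0$ and $N=n(d+1)$. Suppose that
\begin{equation}\label{eq:gap}
L_J-L_{J+1}\ge N+\ell(\mu^{J+1})\qquad(1\le J\le s).
\end{equation}
Then $(\pi^1,\dots,\pi^s)\mapsto p=\pi^1|_{L_1}+\cdots+\pi^s|_{L_s}$ is a
bijection from the tuples in $\Q_1\times\cdots\times\Q_s$ with
$\sum_JD(\pi^J)\le d$ onto the paths $p\in B_\mu$ with $D(p)\le d$. Moreover
$D(p)=\sum_JD(\pi^J)$.
\end{proposition}

\subsection{Proof}

Two lemmas are needed. They hold for paths of arbitrary partition shape. We keep
the notation $N=n(d+1)$.

\begin{lemma}\label{lem:pigeon}
Every path $p\in B_\mu$ has $D(p)\ge0$. If $D(p)\le d$ and $L\ge N$, then $b_i$
contains at least $\mu_L$ letters $i$ for each $i\le L-N+1$.
\end{lemma}

\Proof
A word of length $j$ with $k$ descents consists of $k+1$ strictly increasing
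runs, each of at most $n$ letters. Thus $j\le n(k+1)$, which says that its excess
is non-negative. If $n$ divides $j$ and the excess is $0$, then every run is
$12\cdots n$ and the word is $g_j$.

By (\ref{eq:D}) we get $D(p)\ge0$, and at most $d$ lines have positive excess if
$D(p)\le d$. The interval $L-N+1\le j\le L$ contains $d+1$ multiples of $n$. For
one of them, then, all the $j$-lines are equal to $g_j$. There are
$\mu_j\ge\mu_L$ of these lines, and they use no letter twice.
\qed

Applied to $\pi|_L$ with $L$ large, the lemma shows that for
$\pi\in\Q(l,r,\rho)$
\begin{equation}\label{eq:flat}
D(\pi)\le d\quad\Longrightarrow\quad\pi_t=l[r+t]\ \text{ for all }t\le1-N.
\end{equation}
In particular only finitely many $\pi$ have $D(\pi)\le d$, and for them $\pi|_L$
is defined as soon as $L\ge N$.

\begin{lemma}\label{lem:add}
Let $K\ge1$, and let $p'$, $p''$ be paths whose factors satisfy $b'_i=l[i]$ for
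$i\le K$ and $b''_i=\emptyset$ for $i\ge K$. Then $D(p'+p'')=D(p')+D(p'')$.
\end{lemma}

\Proof
By (\ref{eq:D}) it suffices to show that the $j$-lines of $p=p'+p''$ can be
taken to be those of $p'$ together with those of $p''$.

Let $j\ge K$. Then $p''$ has no $j$-lines. The paths $p$ and $p'$ agree from the
$K$-th factor on, so their $j$-lines agree there and have $a_K=K$. There are at
most $l$ of these lines. By (\ref{eq:first}) they continue through the letters
$K-1,\dots,1$, both in $p$ and in $p'$.

Let $j<K$. At each step treat first the $l$ letters that come from $p'$. By
(\ref{eq:first}) they take the $l$ letters of $b'_i$, and so form the $j$-lines
of $p'$. The letters left free are those of $b''_i$, so the remaining pairs are
made exactly as in $p''$.
\qed

The path of Example~\ref{ex}, for instance, is
$(1\ot2\ot3\ot1\ot1)+(3\ot1)$, and each summand has $D=1$.

\medskip
\noindent{\sl Proof of Proposition~\ref{prop:finite}.}\quad
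We use induction on $s$, starting from the empty path for $s=0$. Write
$\mu=((l_1^{L_1})\cup\mu^1)+\kappa$ and $K=L_1-N+1$. Condition (\ref{eq:gap})
gives $\ell(\kappa)<K\le L_1$, so $\mu_{L_1}=l_1$. Consider the sets
\begin{align*}
X&=\{(\pi,p'')\in\Q_1\times B_\kappa\mid
\pi_t=l_1[r_1+t]\text{ for all }t\le1-N\},\\
Y&=\{p\in B_\mu\mid
b_i\text{ contains at least $l_1$ letters $i$ for all }i\le K\}.
\end{align*}
The map $(\pi,p'')\mapsto p=\pi|_{L_1}+p''$ is a bijection from $X$ to $Y$.
Indeed, its inverse gives to $\pi|_{L_1}$ the letters $l_1[i]$ in the factors
$i\le K$ and all the later factors, and it leaves the rest to $p''$.

By Lemma~\ref{lem:add} we have $D(p)=D(\pi)+D(p'')$. By Lemma~\ref{lem:pigeon}
and (\ref{eq:flat}), $Y$ contains every $p$ with $D(p)\le d$, and $X$ contains
every pair with $D(\pi)+D(p'')\le d$. The map therefore restricts to a bijection
between these two subsets. Now apply the induction hypothesis to $p''$.
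\qed

\noindent{\sl Proof of Theorem~\ref{th:main}.}\quad
Fix $\pi^J\in\Q_J$ and put $p=\sum_J\pi^J|_{L_J}$ for large gaps.
Proposition~\ref{prop:finite} gives the energy formula in (2), and the weight
formula holds because weights add over letters. For fixed $J$ and $t$, the
$(L_J+t)$-th factor of $\pi^I|_{L_I}$ is eventually $l_I[r_J+t]$ if $I<J$, and
empty if $I>J$. So $p$ converges to the family $\bb$ in (\ref{eq:bij}). This
defines a map $\Q_1\times\cdots\times\Q_s\to\Pfin$, and (\ref{eq:bij}) shows that
it is injective.

Conversely, let $p$ converge to $\bb$ with $D(p)\le d$. By
Proposition~\ref{prop:finite}, eventually $p=\sum_J\pi^J|_{L_J}$ for a tuple with
all $D(\pi^J)\le d$. The tuple might vary along the sequence, but by
(\ref{eq:flat}) it stays in a finite set. Any tuple that occurs infinitely often
is mapped to $\bb$, so by injectivity the tuple is eventually constant. Hence the
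map is surjective and (2) holds.

For $s=1$ the map is the identity. With Proposition~\ref{prop:dec} this proves
(3), and (1) follows.
\qed

\subsection{Affine weight}\label{sec:affine}

We now restore $\delta$ and give $\pi\in\Q(l,r,\rho)$ the affine weight
$\wt\pi-D(\pi)\delta$. Part (2) below is \cite[Proposition 2.10]{HKKOTY}. The
telescoping argument in its proof is a known one; compare
\cite[Proposition 1.1]{HKKOTY} and \cite[Lemma 7.3]{ST}.

\begin{proposition}\label{prop:affine}
The factorization has the following properties.
\begin{itemize}
\item[(1)] Fix $\pi^J\in\Q_J$. For large gaps, $\et i$ and $\ft i$ act on
$u_{M_s\La_0}\ot\sum_J\pi^J|_{L_J}$ as they act on $\pi^s\ot\cdots\ot\pi^1$.
\item[(2)] Put $\overline E=\sum_{t\ge1}\rho_t\lfloor(r+t-1)/n\rfloor$. With
affine weights,
\[
\Q(l,r,\rho)\simeq\bigoplus_{p\in\mathcal H(l\La_r,\rho)}
B\bigl(l\La_r+\wt p-(E(p)-\overline E)\delta\bigr).
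\]
\end{itemize}
\end{proposition}

\Proof
(1) Each sign in the signature rule comes from a letter of some $\pi^J$, or from
$u_{M_s\La_0}$. Count the latter as the $0$-th factor and allot
$l_J\delta_{i0}$ of its plus signs to $\pi^J$. Choose $K_J$ so that the $j$-th
factor of $\pi^J|_{L_J}$ is $l_J[j]$ for $j\le K_J$, and so that
$\pi^{J+1}|_{L_{J+1}}$ ends before $K_J$. For $0\le j<K_J$, the plus signs of
$\pi^J$ in the $j$-th factor cancel its minus signs in the next one. The same
cancellations occur in $u_{l_J\La_0}\ot\pi^J|_{L_J}$. After them, the signs of
the $\pi^J$ occupy disjoint ranges of factors, in the order $J=s,\dots,1$. The
operators therefore change the same letter on both sides.

(2) We first show that $D(\et i\pi)=D(\pi)-\delta_{i0}$ if $\et i\pi\ne0$. Take
$p=\pi|_L$ with $L$ large. For $i\ne0$, equation (\ref{eq:H}) shows that no term
of $E(p)$ changes. Let $i=0$ and fix $j$. Move $b_j$ to position $k$ by means of
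$\iota$, and let $\chi_k$ be $1$ if $\et0$ then acts on that position and $0$
otherwise. By (\ref{eq:H}), $H(b_k\ot b_j^{(k+1)})$ changes by
$\chi_k-\chi_{k+1}$, so $E^{(j)}$ changes by $\chi_1-\chi_j$. Since
$\et0(u_{l\La_0}\ot p)\ne0$, we have $\varepsilon_0(p)>l$. The first factor
carries at most $l$ minus signs, so $\chi_1=0$. Summing over $j$, we find that
$E$ decreases by $1$.

Thus $\et i$ adds $\alpha_i$ to the affine weight. By
Proposition~\ref{prop:dec} it remains to compute $D(\pi)$ for
$\pi=u_{l\La_r}\ot p$ with $p\in\mathcal H(l\La_r,\rho)$. The first factor of
such a $p$ is $\rho_1[r+1]$. Take $L=r+n$. The lines of $\pi|_L$ of length at
most $L$ have excess $0$. The others are the words $g_Lw$, where $w$ is a
$t$-line of $p$. The word $g_Lw$ has one more descent than $w$, so its excess is
the number of descents of $w$ minus $\lfloor(r+t-1)/n\rfloor$. Hence
$D(\pi)=E(p)-\overline E$.
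\qed

So the limit inherits Kashiwara operators from the finite paths, and it is
isomorphic to $\Q_s\ot\cdots\ot\Q_1$ as a crystal with affine weights.

\section{Discussion}

Let $\mathcal V$ be the integrable module with crystal $\Q_s\ot\cdots\ot\Q_1$,
as described in Proposition~\ref{prop:affine} (2), and put $q=e^{-\delta}$. Under
the condition (\ref{eq:gap}), Proposition~\ref{prop:finite} gives
\[
q^{-E(\bar p)}\sum_{p\in B_\mu}q^{E(p)}e^{M_s\La_0+\wt p}
\equiv\operatorname{ch}\mathcal V\pmod{q^{d+1}}.
\]
By \cite{NY}, the coefficient of the irreducible $\mathfrak{sl}_n$-character
indexed by $\la$ in $\sum_pq^{E(p)}e^{\wt p}$ is $K_{\la\mu}(q)$. Hence
$q^{-E(\bar p)}K_{\la\mu}(q)$ agrees with the corresponding branching function of
$\mathcal V$ through degree $d$. The gaps needed for this grow linearly in $d$
and do not depend on the levels $l_J$.

The proof relies on the pairing rule for one-row crystals of type
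$A^{(1)}_{n-1}$. It does not replace the methods of \cite{HKKOT,OSS,Na} for other
crystals.

\end{document}
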